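\documentclass[a4paper, 12pt, oneside]{amsart}

\usepackage[T1]{fontenc}
\usepackage{microtype}
\usepackage{amsmath, amsthm, amssymb, mathtools}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Leb}{Leb}

\title[Finite covolume for projective reflection groups]{A short proof of the finite covolume criterion for projective reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

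\begin{document}

\begin{abstract}
Fl\'echelles and Hwang proved that a Coxeter polytope of negative type has finite volume in its Vinberg domain if and only if it is quasiperfect. We give a short proof of both implications. Beyond the basic results of Vinberg theory, it uses an extreme ray of a polyhedral cone of linear forms and one estimate for the density of the Busemann measure.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In this article, we give a new proof of the criterion that decides when a projective reflection group has finite covolume. A properly convex domain $\Omega$ of a real projective space carries a Hilbert metric, and hence a measure, that its projective automorphisms preserve. A discrete group of automorphisms \emph{quasidivides} $\Omega$ if the quotient has finite measure.

Vinberg's construction \cite{vinberg} is a rich source of such groups. It starts from a \emph{Coxeter polytope} $P$, that is, a projective polytope with a suitable reflection in each facet. These reflections generate a discrete group $\Gamma_P$, and the translates of $P$ tile a convex open set $\Omega_P$, which is properly convex exactly when $P$ is \emph{of negative type}. One calls $P$ \emph{quasiperfect} if the link of each vertex is elliptic or parabolic, as is the case for a hyperbolic Coxeter polytope of finite volume.

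Marquis \cite[Thm.~6.3]{marquis} showed that this condition characterizes finite covolume among the loxodromic polytopes that meet $\partial\Omega_P$ only at vertices. Fl\'echelles and Hwang \cite[Thm.~1.1 \& 6.1]{FH} then obtained the general statement.

\begin{thm}[Fl\'echelles--Hwang; see Theorem \ref{thm:main}]\label{thm:intro}
A Coxeter polytope $P$ of negative type is quasiperfect if and only if $\Omega_P$ is quasidivided by $\Gamma_P$.
\end{thm}

The argument of \cite{FH} has three steps, and we keep this outline. A proper face of negative type forces infinite volume; a polytope with no such face is quasiperfect; a quasiperfect polytope has finite volume. In \cite{FH}, the first step is proved by comparing $\Omega_P$ with a join. The second is the core of the proof. It combines a study of maximal boundary faces, a lemma for enlarging faces, a decomposition of Coxeter subdiagrams, and the Margulis--Vinberg trichotomy for Coxeter groups. The third is quoted from \cite{marquis}, through Vinberg's classification of quasiperfect polytopes.

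We use none of these tools. Let $K$ be the cone of linear forms that are nonpositive on the fundamental cone and on the polars of the reflections. A non-elliptic vertex is annihilated by a form $\xi$ spanning an \emph{extreme ray} of $K$. Extremality shows in a few lines that the face cut out by $\xi$ is either irreducible of negative type or parabolic. In the parabolic case, it also shows that this face is a vertex or has a facet of negative type. This is the whole of the second step (Proposition \ref{prop:extreme}), and it is the main new point. The other two steps are direct estimates, which come down to the divergence of $\int_0^1 dr/r$ and the convergence of $\int_1^\infty z^{-(d+1)/2}\,dz$ for $d\geq 2$.

Several ingredients come from earlier work. The cone $K$ is a version of the fundamental chamber of the imaginary cone \cite{kac,dyer,mokler}, and its counterpart in the dual space appears in \cite[Thm.~5.2]{DGKLM}. Testing the facets of a parabolic face against a null vector of its Cartan matrix is an idea of \cite[Prop.~6.3 \& 6.4]{FH}. Lemma \ref{lem:corner} is \cite[Cor.~5.2]{FH}, which builds on \cite[Lm.~4.25]{marquis}. Lemma \ref{lem:cusp} reproves the cusp estimate of \cite{marquis}, and follows the usual idea of inscribing a quadric in the domain (see also \cite{CM}). The comparison between Hilbert balls and Macbeath regions is well known \cite{VW,AM}. We include proofs of all that we need from these sources.

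\subsection*{Organization of the paper}

Sections \ref{sec:convex} and \ref{sec:vinberg} fix the notation and state the two classical facts that we quote from \cite{vinberg}. Section \ref{sec:lemmas} introduces the cone $K$ and contains the two volume estimates. The extreme ray argument and the proof of Theorem \ref{thm:intro} are in Section \ref{sec:main}.

\section{Convex projective geometry}\label{sec:convex}

Throughout, $V$ is a real vector space of dimension $d+1\geq 2$.

\subsection{Polytopes}

A \emph{projective polytope} is the image $P\subset\P(V)$ of a cone
\[
\Delta=\{x\in V\mid \alpha_s(x)\leq 0\text{ for all }s\in S\}
\]
that has non-empty interior and is \emph{sharp}, meaning that it contains no line. Here $S$ is the finite set of facets of $P$, and $\alpha_s\in V^*$. We take faces to be relatively open, and we call a face \emph{proper} if it is neither empty nor the interior of $P$. For a proper face $f$, let $\Span f\subset V$ be its linear span and $S_f$ the set of $s\in S$ such that $\alpha_s$ vanishes on $f$. The forms $(\alpha_s)_{s\in S_f}$ span the annihilator of $\Span f$, which has dimension $d-\dim f$.

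For $T\subset S$ and a row vector $c\in\R^T$, we write $\alpha_c=\sum_{t\in T}c_t\alpha_t$. Inequalities between vectors are meant coordinatewise, so $c>0$ means that every $c_t$ is positive.

\begin{lem}\label{lem:farkas}
Let $\xi\in V^*$ be nonpositive on $\Delta$, and suppose that $P\cap\P(\ker\xi)$ is the closure of a proper face $f$. Then $\xi=\alpha_c$ for some $c>0$ in $\R^{S_f}$.
\end{lem}

\begin{proof}
For small $\varepsilon>0$, the form $\xi-\varepsilon\sum_{s\in S_f}\alpha_s$ is nonpositive on each of the finitely many extreme rays of $\Delta$. By Farkas' lemma, it is a nonnegative combination of the $\alpha_s$. It vanishes on $f$, so only indices in $S_f$ occur.
\end{proof}

\subsection{The Busemann measure}

An open set $\Omega\subset\P(V)$ is a \emph{properly convex domain} if it is convex and bounded in some affine chart. Take any affine chart containing $\Omega$, in which $\Omega$ may be unbounded, and a Lebesgue measure $\Leb$ on it. The Hilbert metric is given by the Finsler norm
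\[
F(x,w)=\frac12\Big(\frac1{r_+}+\frac1{r_-}\Big),\qquad r_\pm=\sup\{r>0\mid x\pm rw\in\Omega\}\in(0,\infty].
\]
The \emph{Busemann measure} $\mu_\Omega$ has density $\omega_d/\Leb\{w\mid F(x,w)<1\}$ at $x$, where $\omega_d$ is the volume of the Euclidean unit ball. It does not depend on the chart. We estimate it with the \emph{Macbeath region}
\[
M(x)=\{w\mid x+w\in\Omega\text{ and }x-w\in\Omega\}.
\]

\begin{lem}\label{lem:density}
A Borel set $B\subset\Omega$ has finite Busemann measure if and only if
\[
\int_B\frac{dx}{\Leb M(x)}<\infty.
\]
\end{lem}

\begin{proof}
The formula for $F$ gives $M(x)\subset\{w\mid F(x,w)<1\}\subset 2M(x)$.
\end{proof}

\section{Vinberg theory}\label{sec:vinberg}

\subsection{Cartan matrices}

A real matrix $A=(A_{st})_{s,t\in S}$ is a \emph{Cartan matrix} if its diagonal entries equal $2$ and, for $s\neq t$, either $A_{st}=A_{ts}=0$, or both entries are negative and their product lies in $\{4\cos^2(\pi/m)\mid m=3,4,\dots\}\cup[4,\infty)$. In the latter case, we call $s$ and $t$ \emph{adjacent}. This makes $S$ a graph. The \emph{components} of a subset $T\subset S$ are those of the induced subgraph, and $T$ is \emph{irreducible} if it has exactly one. We write $A_T=(A_{st})_{s,t\in T}$.

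Let $X\subset S$ be irreducible. The Perron--Frobenius theorem, applied to $2I-A_X$, gives a real number $\theta_X$, a row vector $c>0$ and a column vector $\lambda>0$ such that
\[
cA_X=\theta_Xc\qquad\text{and}\qquad A_X\lambda=\theta_X\lambda.
\]
We say that $X$ is of \emph{positive}, \emph{zero} or \emph{negative type} according to the sign of $\theta_X$. A subset $T$ has one of these types if all its components do. Concatenating the vectors of the components, we then get a row vector $c>0$ and a column vector $\lambda>0$ in $\R^T$ for which all entries of $cA_T$ and $A_T\lambda$ have the corresponding sign.

\begin{lem}\label{lem:type}
Let $X\subset S$ be irreducible, and let $b\geq 0$ be a nonzero row vector with $bA_X\leq 0$. Then $X$ is of zero type if $bA_X=0$, and of negative type otherwise.
\end{lem}

\begin{proof}
With $\lambda$ as above, $(bA_X)\lambda=\theta_X\,b\lambda$ and $b\lambda>0$.
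\end{proof}

\subsection{Coxeter polytopes}

A \emph{Coxeter polytope} is a projective polytope $P$, given by forms $(\alpha_s)_{s\in S}$, together with vectors $(v_s)_{s\in S}$ of $V$, the \emph{polars}, such that $A=(\alpha_s(v_t))_{s,t\in S}$ is a Cartan matrix. The reflections
\[
\sigma_s(x)=x-\alpha_s(x)v_s
\]
generate a group $\Gamma_P$. We call the cones $\gamma\Delta$, for $\gamma\in\Gamma_P$, the \emph{tiles}. Let $C_P$ be the interior of their union. Its image $\Omega_P$ in $\P(V)$ is the \emph{Vinberg domain}. The \emph{type} of $P$ is that of $S$, and the type of a proper face $f$ is that of $S_f$.

\begin{fact}[{\cite[Thm.~1 \& 2, Prop.~22 \& 25]{vinberg}}]\label{fact:vinberg}
Let $P$ be a Coxeter polytope.
\begin{enumerate}[(i)]
\item Distinct elements of $\Gamma_P$ give tiles with disjoint interiors. The cone $C_P$ is convex, and $\Gamma_P$ acts properly discontinuously on it with fundamental domain $\Delta\cap C_P$.
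\item A proper face lies in $\Omega_P$ if it is of positive type, and in $\partial\Omega_P$ otherwise.
\item The domain $\Omega_P$ is properly convex if and only if $P$ is of negative type.
\end{enumerate}
\end{fact}

For $P$ of negative type, the \emph{volume} of $P$ is $\mu_{\Omega_P}(P\cap\Omega_P)$. By (i), it is finite exactly when $\Gamma_P$ quasidivides $\Omega_P$.

\subsection{Links of Coxeter polytopes}

A Coxeter polytope is \emph{elliptic} if it is of positive type. It is \emph{parabolic} if it is of zero type and the rank of its Cartan matrix equals its dimension.

\begin{fact}[{\cite[Prop.~23]{vinberg}; see also \cite[\S2]{CL}}]\label{fact:parabolic}
If $Q$ is a parabolic Coxeter polytope, then $\Omega_Q$ is an affine chart containing $Q$, on which $\Gamma_Q$ acts as a discrete cocompact group of isometries of some Euclidean metric.
\end{fact}

By Bieberbach's theorem, $\Gamma_Q$ then contains $\dim Q$ linearly independent translations.

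For a proper face $f$ of $P$, the pairs $(\alpha_s,v_s)_{s\in S_f}$ define a Coxeter polytope $P_f$ in $\P(V/\Span f)$, the \emph{link} of $f$. We call $f$ elliptic or parabolic if $P_f$ is. Thus $f$ is parabolic when $S_f$ is of zero type and $\rk A_{S_f}=d-\dim f-1$.

\begin{defn}
A Coxeter polytope is \emph{quasiperfect} if each of its vertices is elliptic or parabolic.
\end{defn}

\section{Lemmas}\label{sec:lemmas}

From now on, $P$ is a Coxeter polytope of negative type. We write $\Gamma$, $C$ and $\Omega$ for $\Gamma_P$, $C_P$ and $\Omega_P$.

\subsection{A cone of linear forms}

Define
\[
K=\{\xi\in V^*\mid \xi\leq 0\text{ on }\Delta,\text{ and }\xi(v_s)\leq 0\text{ for all }s\in S\}.
\]
This is a polyhedral cone, and it is sharp because $\Delta$ has non-empty interior. For $T\subset S$ and $c\geq 0$ in $\R^T$, the number $\alpha_c(v_s)=\sum_{t\in T}c_tA_{ts}$ is the $s$-entry of $cA_T$ if $s\in T$, and is nonpositive if $s\notin T$. Hence
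\begin{equation}\label{eq:inK}
c\geq 0\ \text{ and }\ cA_T\leq 0\quad\Longrightarrow\quad\alpha_c\in K.
\end{equation}
If moreover $c\neq 0$, then $\alpha_c$ is negative on the interior of $\Delta$, so it is nonzero.

The next lemma is classical, and its proof is Tits' gallery argument.

\begin{lem}\label{lem:support}
Every nonzero $\xi\in K$ is negative on $C$.
\end{lem}

\begin{proof}
As $C$ is open, it suffices to show that $\xi\leq 0$ on each tile $\gamma\Delta$. We use induction on the word length $n$ of $\gamma$, the case $n=0$ being clear.

By Fact \ref{fact:vinberg}(i), no hyperplane $\ker\alpha_s$ meets the interior of a tile. So for $n\geq 1$, there is $s\in S$ with $\alpha_s\geq 0$ on $\gamma\Delta$. Write $\gamma=\sigma_{s_1}\cdots\sigma_{s_n}$ and $\gamma_i=\sigma_{s_1}\cdots\sigma_{s_i}$. For some $i$, the tiles $\gamma_{i-1}\Delta$ and $\gamma_i\Delta$ lie on opposite sides of $\ker\alpha_s$, which therefore contains their common facet. Then $\sigma_s\gamma_{i-1}\Delta$ and $\gamma_i\Delta$ overlap, so $\sigma_s\gamma_i=\gamma_{i-1}$ and $\sigma_s\gamma$ is shorter than $\gamma$. For $x\in\gamma\Delta$, we conclude that
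\[
\xi(x)=\xi(\sigma_sx)+\alpha_s(x)\xi(v_s)\leq\xi(\sigma_sx)\leq 0.\qedhere
\]
\end{proof}

\subsection{Faces of negative type}

\begin{lem}\label{lem:corner}
If $P$ has a proper face $f$ of negative type, then $P$ has infinite volume.
\end{lem}

\begin{proof}
Let $k=d-\dim f$. The conditions $c>0$ and $cA_{S_f}<0$ define a non-empty open subset of $\R^{S_f}$. By \eqref{eq:inK}, $K$ therefore contains a basis $\eta_1,\dots,\eta_k$ of the annihilator of $\Span f$.

Choose a form $\eta_0$ that is negative on $\overline C\setminus\{0\}$, so that $\Omega$ is bounded in the chart $\{\eta_0=-1\}$. As $\eta_0$ does not vanish on $f$, the functions $y_i=-\eta_i$, for $1\leq i\leq k$, extend to affine coordinates $(y,y')\in\R^k\times\R^{d-k}$ on this chart. By Lemma \ref{lem:support}, each $y_i$ is positive on $\Omega$. So every $w\in M(y,y')$ satisfies $|w_i|<y_i$ for $i\leq k$, and its other coordinates are uniformly bounded. Thus
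\[
\Leb M(y,y')\leq\mathrm{const}\cdot\|y\|^k.
\]
The forms $(\alpha_s)_{s\in S_f}$ are linear functions of $y$. So near a point of $f$, the interior of $P$ coincides with $D\times\R^{d-k}$ for a non-empty open cone $D\subset\R^k$. In polar coordinates, the integral of $\|y\|^{-k}$ over $D\cap\{\|y\|<\varepsilon\}$ is a positive multiple of $\int_0^\varepsilon dr/r=\infty$. Lemma \ref{lem:density} concludes the proof.
\end{proof}

\subsection{Parabolic vertices}

\begin{lem}\label{lem:cusp}
Every parabolic vertex $p$ has an open neighborhood $U$ in $P$ such that $U\setminus\{p\}$ lies in $\Omega$ and has finite measure.
\end{lem}

\begin{proof}
We have $d-1=\rk A_{S_p}\geq 1$. Let $e\in\Delta$ span $p$, choose $c>0$ with $cA_{S_p}=0$, and put $\xi=\alpha_c\in K$. By Lemma \ref{lem:support}, $\Omega$ lies in the chart $\A=\{\xi=-1\}$. Since $c>0$, we have $\Delta\cap\ker\xi=\R_{\geq 0}e$. So, in this chart,
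\begin{equation}\label{eq:chimney}
P\setminus\{p\}=\Conv(\text{other vertices of }P)+\R_{\geq 0}e.
\end{equation}
Also $\Omega+\R_{\geq 0}e\subset\Omega$, because $e\in\overline C$.

The group $\Gamma_p$ generated by $(\sigma_s)_{s\in S_p}$ fixes $e$ and $\xi$. It therefore acts affinely on $\A$, commuting with the translations along $e$. The quotient $\A/\R e$ is the chart that Fact \ref{fact:parabolic} gives for the link $P_p$, since $\xi$ vanishes on no translate of $P_p$. Hence there are $\gamma_1,\dots,\gamma_{d-1}\in\Gamma_p$ acting on $\A/\R e$ as independent translations. Take affine coordinates $(u,z)\in\R^{d-1}\times\R$ on $\A$, with origin in $\Omega$, in which $e=(0,1)$ and
\[
\gamma_i(u,z)=(u+a_i,\ z+\ell_i(u)),
\]
where $(a_i)$ is the standard basis of $\R^{d-1}$ and each $\ell_i$ is an affine function.

Iterating gives $\gamma_i^n(0,0)=(na_i,O(n^2))$ for $n\in\Z$. So there is $\kappa>0$ such that $(\pm na_i,z)\in\Omega$ whenever $n\geq 1$ and $z\geq\kappa n^2$. Let $|u|$ denote the $\ell^1$-norm. Taking $n=\lfloor|u|\rfloor+1$ and using convexity, we get
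\[
\{(u,z)\mid z\geq\kappa(1+|u|)^2\}\subset\Omega.
\]
Put $r(z)=\sqrt{z/(8\kappa)}$. By \eqref{eq:chimney}, $u$ is bounded on $P\setminus\{p\}$, so there is $z_0>0$ such that $1+|u|\leq r(z)$ for all $(u,z)\in P$ with $z>z_0$. As $\kappa(2r(z))^2=z/2$, such a point lies in $\Omega$ and satisfies
\[
M(u,z)\supset\{w\in\R^{d-1}\mid |w|\leq r(z)\}\times[-z/2,z/2].
\]
Thus $\Leb M(u,z)\geq\mathrm{const}\cdot z^{(d+1)/2}$. Since $d\geq 2$ and $u$ is bounded, Lemma \ref{lem:density} shows that $P\cap\{z>z_0\}$ has finite measure. Finally, $P\cap\{z\leq z_0\}$ is compact by \eqref{eq:chimney}, and we take $U$ to be its complement in $P$.
\end{proof}

\section{Finite volume Coxeter polytopes}\label{sec:main}

Here is the full form of Theorem \ref{thm:intro}, as in \cite[Thm.~6.1]{FH}.

\begin{thm}\label{thm:main}
For a Coxeter polytope $P$ of negative type, these conditions are equivalent:
\begin{enumerate}[(i)]
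\item the volume of $P$ is finite;
\item no proper face of $P$ is of negative type;
\item $P$ is quasiperfect.
\end{enumerate}
\end{thm}

\subsection{Extreme rays}

Call a nonzero $\xi\in K$ \emph{extreme} if, whenever $\xi$ is a sum of elements of $K$, each summand is a multiple of $\xi$. Since $K$ is sharp and polyhedral, each of its nonzero elements is a sum of extreme ones.

\begin{prop}\label{prop:extreme}
If a vertex $p$ of $P$ is neither elliptic nor parabolic, then $P$ has a proper face of negative type.
\end{prop}

\begin{proof}
Some component of $S_p$ is not of positive type. By \eqref{eq:inK}, its Perron--Frobenius row vector gives a nonzero element of $K$ that vanishes at $p$. Write this element as a sum of extreme ones, and let $\xi$ be one of the summands. All summands are nonpositive on $\Delta$, so $\xi$ vanishes at $p$.

Let $f$ be the proper face with closure $P\cap\P(\ker\xi)$, and let $T=S_f$. By Lemma \ref{lem:farkas}, $\xi=\alpha_c$ with $c>0$ in $\R^T$, and $cA_T=(\xi(v_t))_{t\in T}\leq 0$. For each component $X$ of $T$, the form $\xi_X=\sum_{t\in X}c_t\alpha_t$ lies in $K\setminus\{0\}$ by \eqref{eq:inK}. These forms add up to $\xi$, so each is a positive multiple of $\xi$. Consequently, for $s\in S$,
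\begin{equation}\label{eq:adjacent}
\xi(v_s)\neq 0\quad\Longrightarrow\quad\text{each component of $T$ contains $s$ or a neighbor of $s$.}
\end{equation}

If $cA_T\neq 0$, then \eqref{eq:adjacent} applies to some $s\in T$, so $T$ is irreducible. By Lemma \ref{lem:type}, $f$ is of negative type and we are done.

Suppose now that $cA_T=0$, so that $T$ is of zero type by Lemma \ref{lem:type}. We claim that $f$ is parabolic. If $b\in\R^T$ satisfies $bA_T=0$, then $\xi\pm\varepsilon\alpha_b\in K$ for small $\varepsilon>0$ by \eqref{eq:inK}, so $\alpha_b\in\R\xi$ by extremality. Thus the linear map
\[
\Span(\alpha_t)_{t\in T}\longrightarrow\R^T,\qquad\alpha_b\longmapsto(\alpha_b(v_t))_{t\in T}=bA_T,
\]
has kernel $\R\xi$. Its image is the row space of $A_T$, so $\rk A_T=d-\dim f-1$, as claimed. Since $p\in\overline f$ is not parabolic, it follows that $\dim f\geq 1$.

Choose $\lambda>0$ in $\R^T$ with $A_T\lambda=0$, and let $x=\sum_{t\in T}\lambda_tv_t$. Then $\alpha_s(x)=0$ for $s\in T$, so $x\in\Span f$. For $s\notin T$, the sums $\alpha_s(x)=\sum_{t\in T}A_{st}\lambda_t$ and $\xi(v_s)=\sum_{t\in T}c_tA_{ts}$ have nonpositive terms, so
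\begin{equation}\label{eq:equiv}
\alpha_s(x)\neq 0\iff s\text{ has a neighbor in }T\iff\xi(v_s)\neq 0.
\end{equation}
Some $s\notin T$ does have a neighbor in $T$: otherwise $T$ would be a union of components of $S$, and these are of negative type. Hence $x\neq 0$.

The spans of the facets of the polytope $\overline f$ have trivial intersection, so $\overline f$ has a facet $h$ with $x\notin\Span h$. This is a proper face of $P$, and $S_h\supsetneq T$. For each $s\in S_h\setminus T$, we have $\Span f\cap\ker\alpha_s=\Span h$, so $\alpha_s(x)\neq 0$. By \eqref{eq:equiv} and \eqref{eq:adjacent}, $\xi(v_s)<0$ and $s$ has a neighbor in every component of $T$. Therefore $S_h$ is irreducible. Extending $c$ by zero, the vector $cA_{S_h}=(\xi(v_s))_{s\in S_h}$ is nonpositive and nonzero. By Lemma \ref{lem:type}, $h$ is of negative type.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

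Lemma \ref{lem:corner} shows that (i) implies (ii), and Proposition \ref{prop:extreme} shows that (ii) implies (iii).

Assume (iii), and let $f$ be a face of $P$ that meets $\partial\Omega$. By Fact \ref{fact:vinberg}(ii), $\overline f\subset\partial\Omega$, and the vertices of $\overline f$ are not elliptic. They are therefore parabolic, hence isolated in $P\cap\partial\Omega$ by Lemma \ref{lem:cusp}. So $f$ is a parabolic vertex. Remove from $P$ the neighborhoods that Lemma \ref{lem:cusp} provides at the finitely many parabolic vertices. They have finite measure, and what remains is a compact subset of $\Omega$. This proves (i). \qed

\begin{thebibliography}{DGKLM25}

\bibitem[AM26]{AM}
A.~Abdelkader and D.~M.~Mount, \emph{Convex approximation and the Hilbert geometry}, arXiv:2607.28885.

\bibitem[CL15]{CL}
S.~Choi and G.-S.~Lee, \emph{Projective deformations of weakly orderable hyperbolic Coxeter orbifolds}, Geom. Topol. \textbf{19} (2015). arXiv:1207.3527.

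\bibitem[CM14]{CM}
M.~Crampon and L.~Marquis, \emph{Finitude g\'eom\'etrique en g\'eom\'etrie de Hilbert}, with an appendix by the authors and C.~Vernicos, Ann. Inst. Fourier \textbf{64} (2014). See arXiv:1202.5442 for an erratum with P.-L.~Blayac.

\bibitem[DGKLM25]{DGKLM}
J.~Danciger, F.~Gu\'eritaud, F.~Kassel, G.-S.~Lee and L.~Marquis, \emph{Convex cocompactness for Coxeter groups}, J. Eur. Math. Soc. \textbf{27} (2025). arXiv:2102.02757.

\bibitem[Dye19]{dyer}
M.~Dyer, \emph{Imaginary cone and reflection subgroups of Coxeter groups}, Dissertationes Math. \textbf{545} (2019). arXiv:1210.5206.

\bibitem[FH26]{FH}
B.~Fl\'echelles and S.~Hwang, \emph{Projective reflection groups of finite covolume}, arXiv:2601.22067.

\bibitem[Kac90]{kac}
V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.

\bibitem[Mar17]{marquis}
L.~Marquis, \emph{Coxeter group in Hilbert geometry}, Groups Geom. Dyn. \textbf{11} (2017). arXiv:1408.3933.

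\bibitem[Mok15]{mokler}
C.~Mokler, \emph{Invariant convex subcones of the Tits cone of a linear Coxeter group}, arXiv:1511.05899.

\bibitem[VW18]{VW}
C.~Vernicos and C.~Walsh, \emph{Flag-approximability of convex bodies and volume growth of Hilbert geometries}, arXiv:1809.09471.

\bibitem[Vin71]{vinberg}
\`E.~B.~Vinberg, \emph{Discrete linear groups generated by reflections}, Math. USSR-Izv. \textbf{5} (1971), 1083--1119.

\end{thebibliography}

\end{document}
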